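\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\triv}{\varepsilon^n_X(\F)}

\setlist[enumerate,1]{label={\upshape(\arabic*)}}

\begin{document}
\title{Regulous vector bundles by explicit formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kucharz and Zieli\'nski proved that a regulous vector bundle on an affine regulous variety is generated by global sections, is a direct summand of a trivial bundle, is induced by a regulous map into a Grassmannian, and has an affine total space. We derive their theorem from two formulas. The first defines a closed constructible set by a product of bounded, possibly discontinuous, fractions. The second embeds the bundle in a trivial one. The same method shows, without resolution of singularities, that over a compact base a complex or quaternionic bundle has a regulous structure as soon as its underlying real bundle has one.
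\end{abstract}

\maketitle

\section*{Introduction}

In \cite{KZ}, Kucharz and Zieli\'nski studied vector bundles in the regulous geometry of Fichou, Huisman, Mangolte and Monnier \cite{FHMM}. Their main theorem, \cite[Theorem 4.14]{KZ}, says that a regulous vector bundle on an affine regulous variety is generated by global sections and has five further global properties. Our aim is to give a simpler proof of the whole statement, for real, complex and quaternionic bundles.

The difficulty lies in finding a regulous function that vanishes exactly outside a given chart. Such functions exist by \cite[Th\'eor\`eme 6.4]{FHMM}. The shortest construction known to us, \cite[Proposition 2.5]{KZ}, is an induction on dimension through successive singular loci, and the same induction is used in \cite[Theorem 3.5]{K}. After recalling the definitions in Section 1, we replace this induction in Section 2 by a single product. Its factors need not be continuous, but they are bounded, and wherever one of them is discontinuous another one tends to zero.

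The main theorem is proved in Section 3, as Theorem \ref{main}. We write down an embedding into a trivial bundle together with a left inverse, and read off all the assertions from this pair of maps. Apart from linear algebra and basic facts on dimension, the only result quoted in the proof is the inequality of \L ojasiewicz, in the form of Proposition \ref{loj}.

Section 4 is not needed for the main theorem. There we apply the same tools to another principal result of \cite{KZ}, Theorem 6.5, which compares a bundle with its underlying real bundle. In \cite{KZ} it is reduced to a theorem of Kucharz and Kurdyka \cite[Theorem 1.7]{KK} by means of resolution of singularities and the extension theorem of Koll\'ar and Nowak \cite{KN}. Our proof uses none of these three results.

The zero set of a real-valued function $f$ is denoted by $\sZ(f)$. The words open, closed, compact and continuous refer to the Euclidean topology. Statements of \cite{KZ} are numbered as in the arXiv version of March 2017.

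\section{Regulous maps and regulous varieties}

A subset of $\R^m$ is \textit{constructible} if it is a finite union of Zariski locally closed sets. Using sums of squares, each of the latter can be written as $\sZ(p)\setminus\sZ(q)$ with nonnegative polynomials $p,q$.

\begin{definition}
Let $A\subset\R^m$ be constructible. A map $f\colon A\to\R^l$ is \textit{stratumwise regular} if $A$ has a finite partition into Zariski locally closed sets on each of which $f$ is regular. It is \textit{regulous} if it is stratumwise regular and continuous.
\end{definition}

The following rules are obtained by refining partitions, and we use them without comment. A stratumwise regular map is semialgebraic, and preimages of constructible sets under it are constructible. Stratumwise regularity is preserved by restriction to constructible sets, composition, sums, products, division by nowhere vanishing functions, and definition by finitely many cases on constructible sets. Thus, for a map built by these operations, \textit{only continuity has to be checked}. For instance, the inverse of an everywhere invertible regulous real matrix is regulous.

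We quote \L ojasiewicz's inequality from \cite[Proposition 2.6.4]{BCR}.

\begin{prop}\label{loj}
Let $A\subset\R^m$ be a locally closed semialgebraic set, and let $f\colon A\to\R$ and $g\colon A\setminus\sZ(f)\to\R$ be continuous and semialgebraic. For all large integers $N$, the extension of $f^Ng$ by zero is continuous on $A$. \qed
\end{prop}

The next fact is well known, cf. \cite[Proposition 2.2]{KZ} and the references given there. It is presupposed by the definition of a regulous variety, and we prove it for completeness.

\begin{prop}\label{finite}
Let $X\subset\R^m$ be constructible. Every family $\mathcal U$ of constructible open subsets of $X$ has a finite subfamily with the same union.
\end{prop}

\begin{proof}
We show by induction on $\dim Y$ that, for each constructible $Y\subset X$, finitely many members of $\mathcal U$ cover $Y\cap\bigcup\mathcal U$. Splitting $Y$ into finitely many pieces, we may assume that it is Zariski locally closed, irreducible and nonsingular. If no member of $\mathcal U$ meets $Y$, we are done. If $U\in\mathcal U$ meets $Y$, then $U\cap Y$ has dimension $\dim Y$, so it is Zariski dense in $Y$ (cf. \cite[Sections 2.8, 3.3]{BCR}). Being constructible, it contains a nonempty Zariski open subset of $Y$. Hence $\dim(Y\setminus U)<\dim Y$, and the induction hypothesis applies to $Y\setminus U$.
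\end{proof}

The constructible open subsets of $X$ therefore form a topology, for which the regulous functions form a sheaf. An \textit{affine regulous variety} is a locally ringed space isomorphic to a closed constructible set $X\subset\R^m$ with this topology and this sheaf. A \textit{regulous variety} is glued from finitely many affine ones. Morphisms are again called \textit{regulous maps}. In affine coordinates they are the maps defined above, as one sees by composing with the coordinate functions.

A closed constructible subset $Z\subset X$, viewed as a \textit{subvariety}, carries the functions that are locally restrictions of regulous functions on constructible open subsets of $X$. If there is a regulous retraction $\sigma\colon X\to Z$, then any regulous function $u$ on a constructible open subset of $Z$ is such a restriction, namely of $u\circ\sigma$. In this case the subvariety $Z$ is affine by definition.

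\section{Zero sets of regulous functions}

\begin{prop}\label{zero}
For every closed constructible set $A\subset\R^m$ there is a regulous function $\rho\colon\R^m\to[0,1]$ with $\sZ(\rho)=A$.
\end{prop}

\begin{proof}
Write $A$ in any way as a finite union of sets $S_k=\sZ(p_k)\setminus\sZ(q_k)$, where $p_k,q_k$ are nonnegative polynomials. Put $U=\R^m\setminus A$. Since $p_k$ has no zero in $U\setminus\sZ(q_k)$, Proposition \ref{loj} gives an $N$ such that each $q_k^N/p_k$ extends by zero to a continuous function $u_k\geq0$ on $U$. Define
\begin{equation}\label{product}
\rho=\prod_k\beta_k,\qquad
\beta_k=\begin{cases}
\dfrac{p_k}{p_k+q_k^N}&\text{on }\R^m\setminus\sZ(q_k),\\[2ex]
1&\text{on }\sZ(q_k).
\end{cases}
\end{equation}
Each $\beta_k$ is stratumwise regular, takes values in $[0,1]$, and has zero set $S_k$. So it remains to check that $\rho$ is continuous.

On the open set $U$, every factor $\beta_k=1/(1+u_k)$ is continuous. If $x\notin U$, then $x\in S_k$ for some $k$. As $q_k(x)\neq0$, this particular factor $\beta_k$ is continuous at $x$, and it vanishes there. The inequalities $0\leq\rho\leq\beta_k$ show that $\rho$ is continuous at $x$.
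\end{proof}

\begin{remark}
The shape of a single factor $\beta_k$, and the reason for its continuity on $U$, are taken from the proof of \cite[Proposition 2.5]{KZ}. There the two polynomials define the Zariski closure of $A$ and its singular locus. One first proves that $A$ contains all nonsingular points of that closure. One then removes the discontinuities of the fraction by a high power of a function supplied by induction. Formula \eqref{product} makes these steps unnecessary: the sets $S_k$ may overlap, and their dimensions and singularities play no role.
\end{remark}

\section{Embeddings of regulous vector bundles}

From now on $X$ is an affine regulous variety, realized as a closed constructible subset of $\R^m$. Let $\F$ be $\R$, $\C$ or $\HH$, and put $d=\dim_\R\F$. Scalars act on the left.

We regard $\F^n$ as the Euclidean space $\R^{dn}$, and $\F$-linear maps as real matrices. The transpose of multiplication by $\lambda\in\F$ is multiplication by $\bar\lambda$, so the transpose $w^*$ of an $\F$-linear map $w$ is $\F$-linear. We write $Q_L$ for the orthogonal projection onto a subspace $L$. If $w$ is injective with image $L$, then
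\begin{equation}\label{left}
w^+=(w^*w)^{-1}w^*\quad\text{satisfies}\quad w^+w=I,\quad ww^+=Q_L,
\end{equation}
and $w^+$ is a regular function of $w$.

The Grassmannian $\G_r(\F^n)$ is an affine real algebraic variety, embedded in the space of matrices by $L\mapsto Q_L$, cf. \cite[pp. 71--73, 352]{BCR}. Let $\G(\F^n)=\coprod_r\G_r(\F^n)$, and let $\gamma(\F^n)$ be the tautological bundle on it. A map $f\colon X\to\G(\F^n)$ is thus regulous exactly when $x\mapsto Q_{f(x)}$ is.

\begin{definition}
A \textit{regulous $\F$-vector bundle} $\xi$ on $X$ consists of a regulous variety $E$, a regulous map $\pi\colon E\to X$, and $\F$-vector space structures on the fibers. It is required that $X$ be covered by constructible open sets $U$ admitting \textit{charts}, that is, regulous isomorphisms $\pi^{-1}(U)\to U\times\F^r$ over $U$ which are $\F$-linear on fibers. The integer $r$ may depend on $U$.

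\textit{Morphisms} of bundles are regulous maps over $X$ which are $\F$-linear on fibers. A \textit{subbundle} of $\xi$ is a regulous bundle whose total space is a closed subvariety of $E$ and whose fibers are subspaces of those of $\xi$.
\end{definition}

The product bundle with total space $X\times\F^n$ is denoted by $\triv$. As in \cite{KZ}, we identify the total space of the pullback $f^*\gamma(\F^n)$ with
$$E_f=\{(x,v)\in X\times\F^n: v\in f(x)\}.$$

\begin{lemma}\label{sub}
If $f\colon X\to\G(\F^n)$ is regulous, then $E_f$ is an affine regulous variety and $f^*\gamma(\F^n)$ is a subbundle of $\triv$.
\end{lemma}

\begin{proof}
Put $Q(x)=Q_{f(x)}$. The set $E_f$ is defined by $Q(x)v=v$, so it is closed and constructible. It is affine, since $(x,v)\mapsto(x,Q(x)v)$ is a regulous retraction onto it. Given $x_0\in X$, consider the standard operator (cf. \cite[Chapter I, \S4.6]{Kato})
$$T(x)=Q(x)Q(x_0)+(I-Q(x))(I-Q(x_0)).$$
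We have $T(x_0)=I$ and $T(x)Q(x_0)=Q(x)T(x)$. Hence $(x,v)\mapsto(x,T(x)^{-1}v)$ is a chart, with fiber $f(x_0)$, over the constructible open neighborhood $\{\det T\neq0\}$ of $x_0$.
\end{proof}

We can now prove \cite[Theorem 4.14]{KZ}.

\begin{theorem}\label{main}
For every regulous $\F$-vector bundle $\xi=(E,\pi,X)$ there is a positive integer $n$ such that $n$ global regulous sections span all the fibers of $\xi$, and moreover:
\begin{enumerate}
\item $\xi$ is the image of a surjective regulous morphism $\triv\to\xi$;
\item $\xi$ is regulously isomorphic to a subbundle of $\triv$;
\item $\xi$ is regulously isomorphic to $f^*\gamma(\F^n)$ for a regulous map $f\colon X\to\G(\F^n)$;
\item $\xi\oplus\eta$ is regulously isomorphic to $\triv$ for a regulous $\F$-vector bundle $\eta$;
\item the regulous variety $E$ is affine.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{finite}, there are finitely many charts
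$$\varphi_i=(\pi,\psi_i)\colon\pi^{-1}(U_i)\to U_i\times\F^{r_i},\qquad i=1,\dots,s,$$
such that the $U_i$ cover $X$. Put $n=r_1+\dots+r_s$. (If this sum is zero, then $\xi$ is the zero bundle and the theorem holds with $n=1$.) The transition matrices, defined by $g_{ij}(x)v=\psi_i(\varphi_j^{-1}(x,v))$, are regulous on $U_i\cap U_j$.

By Proposition \ref{zero}, choose regulous functions $\rho_i$ on $X$ with $\sZ(\rho_i)=X\setminus U_i$. Apply Proposition \ref{loj} on $U_j$ to $\rho_i$ and the entries of $g_{ij}$. This gives an $N$ such that every $\rho_i^Ng_{ij}$, extended by zero, is regulous on $U_j$. Define $a\colon E\to X\times\F^n$ by
\begin{equation}\label{gauss}
a(e)=\bigl(x,\ \rho_1(x)^N\psi_1(e),\dots,\rho_s(x)^N\psi_s(e)\bigr),\qquad x=\pi(e),
\end{equation}
where $\rho_i(x)^N\psi_i(e)$ means $0$ if $x\notin U_i$.

In the chart $\varphi_j$, the map $a$ is given by the regulous matrix $a_j$ with blocks $\rho_1^Ng_{1j},\dots,\rho_s^Ng_{sj}$. This matrix is injective at each point of $U_j$, because its $j$th block is $\rho_j^NI$. So $a$ maps $\pi^{-1}(x)$ isomorphically onto $\{x\}\times f(x)$ for some $f(x)\in\G(\F^n)$, and we may define
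$$b\colon X\times\F^n\to E,\qquad b(x,v)=a^{-1}(x,Q_{f(x)}v).$$
By \eqref{left}, over $U_j$ we have $Q_f=a_ja_j^+$, and $b$ is given in the chart $\varphi_j$ by the matrix $a_j^+$. Hence $a$, $b$ and $f$ are all regulous, and $b\circ a$ is the identity of $E$.

It follows that $b$ is a surjective morphism, which is (1). The sections $x\mapsto b(x,e_k)$, where $e_1,\dots,e_n$ is the standard basis of $\F^n$, span every fiber. The maps $a$ and $b|_{E_f}$ are mutually inverse morphisms between $\xi$ and $f^*\gamma(\F^n)$. This is (3), and by Lemma \ref{sub} it gives (2) and (5).

Finally, $f^\perp\colon x\mapsto f(x)^\perp$ is regulous, as $Q_{f^\perp}=I-Q_f$. Let $\eta=(f^\perp)^*\gamma(\F^n)$. The morphism $\xi\oplus\eta\to\triv$, $(e,e')\mapsto a(e)+e'$, has the regulous inverse
$$(x,v)\mapsto\bigl(b(x,v),\,(x,v-Q_{f(x)}v)\bigr).$$
This proves (4).
\end{proof}

\begin{remark}
Formula \eqref{gauss} is the classical Gauss map of topology \cite[Chapter 3, Section 5]{Hus}, with the $\rho_i^N$ in place of a partition of unity. The use of high powers to pass from local to global data goes back to Serre \cite{Serre}, and it is combined with Proposition \ref{loj} in \cite{FHMM} and in \cite[Proposition 4.13]{KZ}.

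The proof in \cite{KZ} constructs a surjection first and then splits it. This requires the constant rank theorem for morphisms and the invertibility of bijective morphisms \cite[Propositions 4.8, 4.4]{KZ}. Assertion (5) then comes from the affineness of subvarieties \cite[Corollary 3.5]{KZ}, which is derived from \cite{KN}. The explicit left inverse $b$ replaces these steps.

As noted in \cite{KZ}, generation by global sections also follows from Cartan's theorem A for regulous sheaves \cite[Th\'eor\`eme 5.46]{FHMM}; see \cite{K,CMS} for analogues with other classes of functions. That route does not bypass Proposition \ref{zero}, which is needed to identify the topology of \cite{FHMM}, defined by zero sets, with the constructible one.
\end{remark}

\section{Regulous structures and underlying real bundles}

A topological $\F$-vector bundle $\xi$ on $X$ \textit{admits a regulous structure} if it is topologically isomorphic to a regulous $\F$-vector bundle. We write $\xi_\R$ for the underlying real bundle of $\xi$. The following is \cite[Theorem 6.5]{KZ}.

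\begin{theorem}\label{real}
Assume that $X$ is compact. For a topological $\F$-vector bundle $\xi$ on $X$, the following conditions are equivalent:
\begin{enumerate}[label=\upshape(\alph*)]
\item $\xi$ admits a regulous structure.
\item $\xi_\R$ admits a regulous structure.
\end{enumerate}
\end{theorem}

We will approximate a classifying map of $\xi$ by adjoining, one at a time, $\F$-lines spanned by real sections. The idea of splitting off such lines is also present in \cite[Section 6]{KK}, where the zeros of the sections are treated by blowing up. Here we work away from the zeros, obtain uniform estimates there, and patch by means of Proposition \ref{zero}.

Two facts of linear algebra are needed. First, for real subspaces $L,M$ of equal dimension, put $\delta(L,M)=\|Q_L-Q_M\|$ (operator norm). Then $\delta(L,M)$ is the least $c\geq0$ such that
\begin{equation}\label{gap}
\dist(v,M)\leq c|v|\quad\text{for all }v\in L,
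\end{equation}
see \cite[Theorem 2.6.1]{GV}. Second, if a real linear map $w$ is injective on $L$ and $Q=Q_L$, then
\begin{equation}\label{image}
Q_{wL}=wQ\,(Qw^*wQ+I-Q)^{-1}\,Qw^*.
\end{equation}
This is \eqref{left} applied to $w|_L$.

Call a family $x\mapsto L(x)$ of real subspaces \textit{regulous} if $Q_L$ is regulous. By \eqref{image}, if $L$ and $w$ are regulous and $w$ is injective on $L$ at each point, then $wL$ is regulous. Here and below we suppress the point $x$ in pointwise statements.

In the next two lemmas, $r\geq1$ and a map $h\colon X\to\G_r(\F^n)$ are fixed. We call a constructible open set $U\subset X$, possibly empty, \textit{$\epsilon$-good} if there is a regulous map $f\colon U\to\G_r(\F^n)$ with $\delta(f,h)\leq\epsilon$ on $U$.

\begin{lemma}\label{local}
Let $L$ be a regulous family of $dr$-dimensional real subspaces of $\F^n$ on $X$, with $\delta(L,h)\leq\epsilon<1/r$. Then $X$ is a union of $(dn)^r$ sets which are $r\epsilon$-good.
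\end{lemma}

\begin{proof}
We show for $k=0,\dots,r$ that $X$ is a union of $(dn)^k$ constructible open sets $U$, each carrying a regulous map $M\colon U\to\G_k(\F^n)$ such that
$$\dist(v,h)\leq k\epsilon|v|\quad\text{for all }v\in M.$$
For $k=0$ take $U=X$. By \eqref{gap}, the case $k=r$ is the lemma.

Let $U$ and $M$ be given for some $k<r$. For nonzero $v\in M$,
$$|v-Q_Lv|\leq|v-Q_hv|+\epsilon|v|\leq(k+1)\epsilon|v|<|v|.$$
So $Q_L$ is injective on $M$, and $M_0=Q_LM$ is a regulous family of $dk$-dimensional real subspaces of $L$. Its orthogonal complement in $L$ is $L\cap M^\perp$. This complement is nonzero, and the projection $R=Q_L-Q_{M_0}$ onto it is regulous. Hence the $dn$ sets $\{Re\neq0\}$, where $e$ runs through a real basis of $\F^n$, cover $U$.

On such a set put $u=Re$ and $M'=M\oplus\F u$. The sum is orthogonal, since $M^\perp$ is an $\F$-subspace. Thus $Q_{M'}=Q_M+Q_{\F u}$, which is regulous by \eqref{left}. As $h$ is an $\F$-subspace and $u\in L$, we have $\dist(\lambda u,h)=|\lambda|\dist(u,h)\leq\epsilon|\lambda u|$ for $\lambda\in\F$. Consequently, for $v\in M$,
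$$\dist(v+\lambda u,h)\leq k\epsilon|v|+\epsilon|\lambda u|\leq(k+1)\epsilon|v+\lambda u|.$$
This is the assertion for $k+1$.
\end{proof}

\begin{lemma}\label{patch}
If $U_1$ and $U_2$ are $\epsilon$-good and $\epsilon\leq1/4$, then $U_1\cup U_2$ is $2\epsilon$-good.
\end{lemma}

\begin{proof}
Let $f_i\colon U_i\to\G_r(\F^n)$ be regulous with $\delta(f_i,h)\leq\epsilon$. By Proposition \ref{zero}, choose regulous $\rho_i\geq0$ on $X$ with $\sZ(\rho_i)=X\setminus U_i$. The function $t=\rho_2/(\rho_1+\rho_2)$ on $U_1\cup U_2$ equals $0$ outside $U_2$ and $1$ outside $U_1$. Define an $\F$-linear operator by
$$T=(1-t)I+tQ_{f_2}\ \text{ on }U_1\cap U_2,\qquad T=I\ \text{ on }U_1\setminus U_2.$$
Since $\|T-I\|\leq t$, it is continuous, hence regulous, on $U_1$.

At a point of $U_1\cap U_2$, a unit vector $v\in f_1$ satisfies $|v-Q_{f_2}v|\leq2\epsilon\leq1/2$. Both $v$ and $Q_{f_2}v$ lie within distance $\epsilon$ of $h$, and $Tv$ lies on the segment between them. Therefore
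$$|Tv|\geq\tfrac12,\qquad\dist(Tv,h)\leq\epsilon,\qquad\dist(Tv,f_2)\leq\tfrac12(1-t).$$
By \eqref{image}, $f=Tf_1$ is a regulous map $U_1\to\G_r(\F^n)$. It equals $f_1$ outside $U_2$, and on $U_1\cap U_2$ we get from \eqref{gap} that
$$\delta(f,h)\leq2\epsilon,\qquad\delta(f,f_2)\leq1-t.$$
Extend $f$ by putting $f=f_2$ on $U_2\setminus U_1$. The first inequality then holds on $U_1\cup U_2$. The second holds on $U_2$, and it shows that $f$ is continuous at the points of $U_2\setminus U_1$, where $t=1$. So $f$ is regulous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
Restriction of scalars shows that (a) implies (b).

Assume that $\xi_\R$ is topologically isomorphic to a regulous real bundle $\theta$. The level sets of the rank of $\theta$ are unions of chart domains. By Proposition \ref{finite} they are finite in number, constructible, open and closed. Treating them separately, we may assume that $\xi$ has constant rank $r\geq1$. As $X$ is compact, we may also assume that $\xi=h^*\gamma(\F^n)$ with $h\colon X\to\G_r(\F^n)$ continuous. Put $s=(dn)^r$ and $\epsilon=1/(2^sr)$.

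By Theorem \ref{main}(3), we can take $\theta=K^*\gamma(\R^l)$ with $K\colon X\to\G_{dr}(\R^l)$ regulous. Composing $Q_K$ with the isomorphism $\theta\to\xi_\R$, we get a continuous map $w_0\colon X\to\Hom_\R(\R^l,\F^n)$ which carries $K$ isomorphically onto $h$. By compactness, there is a constant $c>0$ such that $|w_0v|\geq c|v|$ for all $v\in K$. By the Weierstrass approximation theorem, there is a polynomial matrix $w$ with $\|w-w_0\|\leq c\epsilon/2$ on $X$. For $v\in K$ we then have
$$|wv|\geq\tfrac c2|v|,\qquad\dist(wv,h)\leq\tfrac{c\epsilon}2|v|\leq\epsilon|wv|.$$
Hence $L=wK$ is a regulous family of $dr$-dimensional real subspaces with $\delta(L,h)\leq\epsilon$.

By Lemma \ref{local}, $X$ is a union of $s$ sets which are $2^{-s}$-good. Applying Lemma \ref{patch} $s-1$ times, we obtain a regulous map $f\colon X\to\G_r(\F^n)$ with $\delta(f,h)\leq1/2$. Then $Q_h$ restricts to an $\F$-linear isomorphism $f\to h$ at each point, and it depends continuously on the point. Thus $\xi$ is topologically isomorphic to $f^*\gamma(\F^n)$, which is regulous by Lemma \ref{sub}.
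\end{proof}

\end{document}
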